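\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generalized complex caps for contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the boundary of a compact symplectic manifold is the product of a symplectic
two-torus and a weakly convex contact manifold $B$. We prove that attaching
$S^1\times D^2\times B$ gives a closed generalized complex manifold. The contact manifold
$B$ and its dimension are arbitrary. When $B$ is a circle, this is the surgery of
Cavalcanti and Gualtieri.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject Classification} 53D18, 53D35, 57R17.

\vspace{0.1cm} \noindent {\it Key words: generalized complex structures, logarithmic
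transformations, contact structures, open books}
\end{abstract}

\maketitle

\section{Introduction}

Generalized complex structures were defined by N. Hitchin \cite{Hit} and studied
systematically by M. Gualtieri \cite{Gu}. They are the orthogonal complex structures on
$TN\oplus T^{\ast}N$ whose $i$-eigenbundle is closed under the Courant bracket. Complex and
symplectic structures are special cases. A central problem is to find out what other examples
exist, and on which manifolds. In this paper the Courant bracket is always the untwisted one.

J. Davidov and O. Mushkarov \cite{DM} looked for such examples on twistor spaces. Their
spaces are non-compact, and over a manifold of dimension at least four with a torsion-free
connection their structure is integrable only if the connection is flat. Many of the known
compact examples come from a surgery of G. Cavalcanti and M. Gualtieri \cite{CG1}. One removes
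from a symplectic four-manifold a neighbourhood of a symplectic torus with trivial normal
bundle. Then one fills the boundary $T^2\times S^1$ in such a way that a circle of $T^2$ bounds
a disc. The result carries a generalized complex structure, in general a twisted one. This
construction was developed in dimension four in \cite{CG2,To,GH,CK}. L. Sillari \cite{Si}
treated submanifolds $T^2\times\Sigma$ with trivial normal bundle in higher dimensions. The
structures obtained are described by two-forms with logarithmic poles \cite{CG3}, and the poles
may be allowed to cross \cite{CKW}.

In these surgeries the boundary to be filled is $T^2\times S^1\times\Sigma$, and the circle
factor is its characteristic direction. This leaves out the boundaries that are most common in
symplectic geometry, such as those of Stein domains and of complements of ample divisors. They
are contact manifolds, and usually have no symmetry.

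The purpose of this paper is to carry out the surgery with the circle replaced by an arbitrary
closed contact manifold $B$. Our main result, Theorem~\ref{main}, says that a compact
symplectic manifold with weakly convex boundary $T^2\times B$ is closed up by
$S^1\times D^2\times B$ to a generalized complex manifold. Nothing is assumed about the interior
of the manifold, and the new structure is the given symplectic one there. In
Theorem~\ref{appl} we deduce logarithmic transformations along hypersurfaces with positive
normal bundle and along products of a torus with certain Liouville domains. We also close up
Lefschetz fibrations over the torus, and show that a closed manifold $S^1\times Y$ is
generalized complex whenever it is almost complex. In particular, every closed manifold is the
base of a bundle of Hopf manifolds with a generalized complex total space, and no curvature
condition is needed. We do not settle the general question whether every closed almost complex
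manifold of dimension at least six is generalized complex.

The cap is a fibre product. Applying the open book theorem of E. Giroux \cite{Gi1} repeatedly,
we map the symplectization of $B$ to $\C^m$ by Poisson commuting functions. We also map a Hopf
manifold, endowed with a suitable logarithmic form, to $\C^m$. The Poisson bracket of the first
map is non-negative, and that of the second is positive in all directions in which the first one
vanishes. Hence the fibre product is non-degenerate. Iterated open books appear in the work of
B. Acu \cite{Ac}. The idea of trading a convex end for a non-convex one was used by
Y. Mitsumatsu \cite{Mi} for symplectic foliations. Making one factor much larger than the other
is the device of W. Thurston \cite{Th} and R. Gompf \cite{Go}.

\section{Generalized complex structures with logarithmic poles}

We use the description of generalized complex structures by differential forms \cite{Gu}. Let
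$N$ have dimension $2n$. An element $X+\xi$ of $(TN\oplus T^{\ast}N)\otimes\C$ acts on complex
forms by $\rho\mapsto\imath_X\rho+\xi\wedge\rho$. A non-zero form is {\it pure} if its
annihilator has dimension $2n$. Generalized almost complex structures correspond to line bundles
of pure forms $\rho$ with non-zero Mukai pairing $(\rho,\bar\rho)$, the annihilator being the
$i$-eigenbundle. The {\it type} at a point is the lowest degree occurring in $\rho$. For a
complex two-form $\sigma$, the form $e^{\sigma}$ is pure and $(e^{\sigma},e^{\bar\sigma})$ is a
non-zero constant multiple of $(\im\sigma)^n$. If $\sigma$ is closed and $\im\sigma$ is
non-degenerate, then $e^{\sigma}$ defines an integrable structure of type zero.

Let $s_0,\dots,s_k$ be smooth complex functions on $N$. We call them a {\it crossing system} if,
at every point, the real and imaginary parts of the differentials of those $s_j$ that vanish
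there are linearly independent. Near such a point the vanishing functions, say
$w_1,\dots,w_l$, can be completed by real functions $x_q$ to a coordinate system. The vector
fields $v$ for which all the quotients $v(s_j)/s_j$ are smooth are the sections of a real vector
bundle $\A$ of rank $2n$, the {\it elliptic tangent bundle} \cite{CG3,CKW}. The forms
$$
\re d\log w_p,\quad \im d\log w_p,\quad dx_q
$$
are a local frame of $\A^{\ast}$. The natural map $\A\to TN$ is an isomorphism away from
$D=\{s_0\cdots s_k=0\}$. In general its image is the tangent space of
$\{w_1=\dots=w_l=0\}$. We regard smooth forms as forms on $\A$ by means of this map.

By a {\it logarithmic form} we mean a closed two-form
$$
\sigma=\sigma_0+\sum_j d\log s_j\wedge\beta_j+\sum_{i<j}c_{ij}\,d\log s_i\wedge d\log s_j ,
$$
where $\sigma_0$ and $\beta_j$ are smooth complex forms and the $c_{ij}$ are constants. We call
$\sigma$ {\it non-degenerate} if $\im\sigma$ is non-degenerate on $\A$. The next lemma is known
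\cite{CG3,CKW}. We include the short proof.

\begin{lemma}\label{spinor}
If $\sigma$ is a non-degenerate logarithmic form, then $\rho=s_0\cdots s_k\,e^{\sigma}$ defines a
generalized complex structure on $N$. Its type is zero exactly on $N\setminus D$.
\end{lemma}

\begin{proof}
Each $d\log s_j$ occurs at most once in any term of $e^{\sigma}$, so $\rho$ is smooth. The
pairing $(\rho,\bar\rho)$ is a non-zero constant multiple of $|s_0\cdots s_k|^2(\im\sigma)^n$.
The product of the above frame of $\A^{\ast}$ is $|w_1\cdots w_l|^{-2}$ times a volume form.
Hence $(\rho,\bar\rho)$ vanishes nowhere. The form $\rho$ is pure on the dense set
$N\setminus D$, and purity is a closed condition on non-zero forms. So $\rho$ defines a
generalized almost complex structure on $N$. Its Nijenhuis tensor vanishes on $N\setminus D$,
hence everywhere. The degree zero part of $\rho$ is $s_0\cdots s_k$.
\end{proof}

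{\it Notations}. On a symplectic vector space with form $\omega$, let $\Pi$ be the bivector
defined by $\Pi(a,b)=a(v)$, where $\imath_v\omega=b$. For a complex-valued covector $\zeta$ set
$$
P(\zeta)=\Pi(\re\zeta,\im\zeta).
$$
Thus $P(dx+i\,dy)=1$ for $\omega=dx\wedge dy$, and $P(a\zeta)=|a|^2P(\zeta)$ for $a\in\C$. The
function $P$ is additive under direct sums, and it is divided by $\Lambda$ when $\omega$ is
multiplied by $\Lambda$. If the space has a complex structure and $\zeta$ is complex linear,
then $\re\zeta(v)=\im\zeta(iv)$, so
\begin{equation}\label{Pv}
P(\zeta)=\omega(v,iv),\quad\mbox{ where }\ \imath_v\omega=\im\zeta .
\end{equation}
No compatibility between $\omega$ and the complex structure is required here. For a
non-degenerate logarithmic form $\sigma$ we apply these notations to $(\A,\im\sigma)$.

The following is a form of the restriction of generalized complex structures to Poisson
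transversals (compare \cite{BCL}).

\begin{lemma}\label{restr}
Let $\sigma$ be a non-degenerate logarithmic form on $N$, let $g:N\to\C^m$ be smooth, and let
$Z=g^{-1}(0)$. Suppose that $P(\sum a_j\,dg_j)>0$ along $Z$ for every non-zero $a\in\C^m$. Then
$Z$ is a submanifold of codimension $2m$, the functions $s_j|_Z$ form a crossing system, and
$\sigma|_Z$ is a non-degenerate logarithmic form.
\end{lemma}

\begin{proof}
Any non-trivial real linear combination of the forms $\re dg_j$, $\im dg_j$ equals $\re\zeta$ for
some $\zeta=\sum a_j\,dg_j$ with $a\ne0$, and $\Pi(\re\zeta,\im\zeta)\neq0$. So these $2m$ forms
are independent on $\A$, and $\Pi$ is non-degenerate on their span. The first fact shows that
they can be taken among the coordinates $x_q$. Hence $Z$ is a submanifold with a crossing system,
and its elliptic tangent bundle is $\ker dg\subset\A|_Z$. The second fact shows that
$\im\sigma$ is non-degenerate on $\ker dg$.
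\end{proof}

\section{The cap of a contact manifold}

Let $B$ be a closed manifold of dimension $2m-1$ with a contact form $\alpha$. Its
symplectization is $SB=(0,\infty)\times B$, with the form $d(t\alpha)$ and the Liouville field
$V=t\,\partial/\partial t$.

\begin{lemma}\label{tower}
There is a smooth map $f=(f_1,\dots,f_m):SB\to\C^m$ such that:
\begin{enumerate}
\item[$(i)$] $f=0$ for $t\le1$, and $|f|\to\infty$ uniformly as $t\to\infty$.
\item[$(ii)$] For $j\ne k$, the real and imaginary parts of $f_j$ Poisson commute with those
of $f_k$.
\item[$(iii)$] $P(df_j)>0$ and $V|f_j|>0$ wherever $f_j\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties $(ii)$ and $(iii)$ are preserved by the flow of $V$. So in $(i)$ it is enough to have
$f=0$ for small $t$, and the statement depends only on the cooriented contact structure. We may
assume that $B$ is connected, and we argue by induction on $m$.

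If $m=1$, we may take $B=S^1$ and $\alpha=d\vartheta$. Set $f=h(t)e^{i\vartheta}$, where $h=0$
for $t\le1$, $h'>0$ for $t>1$, and $h\to\infty$. Then $P(df)=hh'$, and the lemma follows.

Let $m\ge2$. By Giroux's theorem, the contact structure of $B$ is supported by an open book
whose page is a Liouville domain $(F,\lambda_F)$ and whose monodromy is a symplectomorphism
$\psi$ equal to the identity near $B'=\partial F$. Moreover, these data determine the contact
structure up to isotopy. (See \cite{Gi1}, the account in \cite{Pr}, and
\cite[Proposition 21]{Gi2}.) We shall use the following form of the standard model.

The completion $\widehat F$ of $F$ contains $SB'$. Denote its radial coordinate by $t'$, and set
$t'=0$ on $\widehat F\setminus SB'$, so that $F=\{t'\le1\}$. Choose $0<b<1$ such that $\psi$ is
the identity on $\{t'>b\}$. Let $\widehat M$ be the mapping torus of $\psi$ on $\widehat F$, with
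projection $\vartheta:\widehat M\to S^1$. Interpolating between $\lambda_F$ and
$\psi^{\ast}\lambda_F$, we obtain a one-form $\lambda_\psi$ on $\widehat M$ whose differential
restricts to $d\lambda_F$ on each fibre, and which equals $\lambda_F$ on $\{t'>b\}$. On
$(0,\infty)\times\widehat M$, with first coordinate $r$, put
$$
\lambda=r\,d\vartheta+\lambda_\psi .
$$
The form $d\lambda$ is symplectic, because
$(d\lambda)^m=m\,dr\wedge d\vartheta\wedge(d\lambda_\psi)^{m-1}$. Over $\{t'>b\}$ this manifold
is the symplectic product of $\C\setminus\{0\}$, with coordinate $\sqrt{2r}\,e^{i\vartheta}$, and
a part of $SB'$. We fill in the origin of $\C$ there and call the resulting manifold $Q$.

Let $H$ be the vector field on $\widehat M$ with $\imath_Hd\lambda_\psi=0$ and
$d\vartheta(H)=1$. Evaluating $\imath_Vd\lambda=\lambda$ on $H$ shows that the Liouville field
$V$ of $Q$ satisfies
$$
Vr=r+\lambda_\psi(H).
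$$
On $\{t'>b\}$ we have $\lambda_\psi(H)=0$ and
$V=r\,\partial/\partial r+t'\,\partial/\partial t'$. Choose $r_0>\max|\lambda_\psi(H)|$. Round
the corner of the boundary of $\{r\le r_0,\ t'\le1\}$ to get a closed hypersurface $\Gamma$
transverse to $V$. The form $\lambda|_\Gamma$ is the contact form of the open book $(F,\psi)$,
so $\Gamma$ is contactomorphic to $B$. The formulas for $V$ show that its flow is forward
complete outside $\Gamma$, and that every point outside $\Gamma$ flows backwards to $\Gamma$.
Thus the exterior of $\Gamma$ is identified with a positive end of $SB$, and $\lambda$ with
$t\alpha$.

Let $f'=(f'_1,\dots,f'_{m-1})$ be the map given by the induction hypothesis for $B'$, chosen to
vanish for $t'\le2$. Define
$$
f_1=h(r/2r_0)\,e^{i\vartheta},\qquad f_{j+1}=f'_j\quad(1\le j\le m-1),
$$
where the $f_j'$ are defined on the product region $\{t'>b\}$ and are extended by zero. These
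functions vanish near $\Gamma$, and we extend them by zero to all of $SB$. If $|f|$ is bounded,
then so are $r$ and $t'$, which gives $(i)$. The functions $f_2,\dots,f_m$ are supported in the
product region. This gives $(ii)$, and also $(iii)$ for $j\ge2$. Finally,
$\imath_{\partial/\partial r}d\lambda=d\vartheta$, so $\Pi(dr,d\vartheta)=1$. Since $Vr>0$ for
$r\geq r_0$, property $(iii)$ holds for $f_1$ as well.
\end{proof}

By continuity $P(df_j)\geq0$ everywhere. It follows from $(ii)$ that
\begin{equation}\label{Pf}
P\Big(\sum a_j\,df_j\Big)=\sum|a_j|^2P(df_j)\ge0,\qquad a\in\C^m .
\end{equation}

\vspace{0.1cm}

We now construct the second factor of the fibre product.

{\it Notations}. Let $U=\C^{m+1}\setminus\{0\}$, with coordinates $z_0,\dots,z_m$, and let
$u=\log|z|$. Choose linear forms $s_0,\dots,s_m$ such that any $m+1$ of the forms
\begin{equation}\label{generic}
z_1,\dots,z_m,\ s_0,\dots,s_m
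\end{equation}
are linearly independent. Then those forms in (\ref{generic}) which vanish at a given point of
$U$ are linearly independent. In particular the $s_j$ form a crossing system. The forms
$d\log s_j$ identify each fibre of $\A$ with $\C^{m+1}$, and so make $\A$ a complex vector
bundle. In the coordinates $s_j$, the map $\A_z\to T_zU$ is $x\mapsto(x_js_j(z))_j$.

For a proper subset $I$ of $\{0,\dots,m\}$ put
$$
K_I=\{x\in\C^{m+1}:\ \mbox{the $x_j$ with $j\notin I$ are all equal}\},
$$
and denote this common value by $e(x)$. The space $K_I$ has dimension $|I|+1$ and contains
$\mathbf 1=(1,\dots,1)$. Let $I(z)=\{j:s_j(z)=0\}$. Then $K_{I(z)}$ is the preimage in $\A_z$ of
the line $\C z\subset T_zU$, and $x\in K_{I(z)}$ is mapped to $e(x)z$.

Let $\kappa$ be the pull-back to $U$ of the Fubini--Study form. For $x\in\A_z$ we have
$\kappa(x,ix)\ge0$. Equality holds exactly when $x\in K_{I(z)}$, and in that case
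$\imath_x\kappa=0$. Let $\beta=\im(du\wedge d\log s_0)$. For $x\in K_{I(z)}$ we have
$du(x)=\re e(x)$, and therefore
\begin{equation}\label{beta}
\beta(x,ix)=\re\big(\overline{e(x)}\,x_0\big).
\end{equation}

\begin{lemma}\label{skew}
There is a skew-symmetric complex bilinear form $C$ on $\C^{m+1}$ with the following property.
For every proper subset $I$, each non-zero vector $x$ in the radical of $C|_{K_I}$ satisfies
$\re(\overline{e(x)}\,x_0)>0$.
\end{lemma}

\begin{proof}
Let $C_0$ be the pull-back of a generic skew-symmetric form on $\C^{m+1}/\C\mathbf 1$. If $|I|$
is even, then $C_0$ is non-degenerate on $K_I/\C\mathbf 1$, so the radical of $C_0|_{K_I}$ is
$\C\mathbf 1$. For $C$ close to $C_0$, the radical of $C|_{K_I}$ is therefore a line close to
$\C\mathbf 1$. The required inequality holds on it, since it holds on $\C\mathbf 1$. If $|I|$ is
odd, then $K_I$ has even dimension, and a generic form is non-degenerate on it. So any generic
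$C$ sufficiently close to $C_0$ has the required property.
\end{proof}

We regard $C$ as a two-form on $\A$. It is a linear combination of the forms
$d\log s_i\wedge d\log s_j$ with constant coefficients. For $\varepsilon>0$ define
$$
\sigma_\varepsilon=C+i\kappa+\varepsilon\,du\wedge d\log s_0,\qquad
\omega_\varepsilon=\im\sigma_\varepsilon=\im C+\kappa+\varepsilon\beta .
$$
This is a logarithmic form on $U$, invariant under the dilations $z\mapsto e^{\ell}z$,
$\ell\in\R$.

\begin{lemma}\label{hopf}
For small $\varepsilon>0$ the form $\sigma_\varepsilon$ is non-degenerate. Moreover,
$P(\zeta)>0$ for every $z\in U$ and every non-zero linear combination $\zeta$ of those
differentials $dz_j$, $j\ge1$, for which $z_j$ vanishes at $z$.
\end{lemma}

\begin{proof}
Fix $J\subset\{1,\dots,m\}$, possibly empty, and let $U_J=\{z\in U: z_j=0\mbox{ for }j\in J\}$.
By the choice of the forms (\ref{generic}), the $dz_j$ with $j\in J$ are independent on $\A_z$
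for every $z\in U_J$. Their common kernel is thus a complex subbundle $\A^J$ of $\A|_{U_J}$. It
contains $K_{I(z)}$, since $\C z$ is tangent to $U_J$. We claim that, for small
$\varepsilon>0$,
\begin{equation}\label{claim}
\omega_\varepsilon(x,ix)>0\quad\mbox{ whenever }\ z\in U_J,\ \ 0\ne x\in\A_z,\ \
\omega_\varepsilon(x,\A^J_z)=0 .
\end{equation}

Since $C$ is complex bilinear and skew-symmetric, $C(x,ix)=0$. Hence
\begin{equation}\label{diag}
\omega_\varepsilon(x,ix)=\kappa(x,ix)+\varepsilon\beta(x,ix).
\end{equation}
Suppose that (\ref{claim}) fails for a sequence $\varepsilon_\nu\to0$, at points $z^\nu$ and
vectors $x^\nu$. By dilation invariance we may take $|z^\nu|=|x^\nu|=1$. After passing to a
subsequence, $z^\nu\to z$ and $x^\nu\to x\neq0$. By (\ref{diag}) we have $\kappa(x,ix)=0$, so
$x\in K_{I(z)}$ and $\imath_x\kappa=0$. The orthogonality condition in (\ref{claim}) gives in the
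limit $\im C(x,K_{I(z)})=0$. As $K_{I(z)}$ is a complex subspace, $x$ lies in the radical of $C$
on it. By Lemma~\ref{skew} and (\ref{beta}), $\beta(x,ix)>0$. Therefore
$\beta(x^\nu,ix^\nu)>0$ for large $\nu$. Now (\ref{diag}) gives
$\omega_{\varepsilon_\nu}(x^\nu,ix^\nu)>0$, a contradiction.

Choose $\varepsilon$ so that (\ref{claim}) holds for all $J$. The case $J=\emptyset$ shows that
$\omega_\varepsilon$ is non-degenerate. Now let $z\in U_J$ and let $\zeta$ be a non-zero
combination of the $dz_j$, $j\in J$. The vector $x$ defined by
$\imath_x\omega_\varepsilon=\im\zeta$ is non-zero and orthogonal to $\A^J_z$. So $P(\zeta)>0$ by
(\ref{Pv}) and (\ref{claim}).
\end{proof}

From now on $T^2=S^1\times S^1$ has angular coordinates $(\varphi,\theta)$ of period $2\pi$. We
identify it with the boundary of $S^1\times D^2$, so that $\theta$ is the angle on
$\partial D^2$.

\begin{prop}\label{cap}
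Let $(B,\alpha)$ be a closed contact manifold of dimension $2m-1$, let $\eta$ be a closed real
two-form on $B$, and let $c>0$. Then $Z=S^1\times D^2\times B$ carries a crossing system of $m+1$
functions and a non-degenerate logarithmic form $\sigma$ with the following property. For some
$R>0$, the boundary has a collar $[R,2R]\times T^2\times B$, with $\partial Z=\{t=R\}$, on which
the functions do not vanish and
$$
\sigma=i\,\big(c\,d\varphi\wedge d\theta+\eta+d(t\alpha)\big).
$$
\end{prop}

\begin{proof}
Take $f$ as in Lemma~\ref{tower} and $\varepsilon$ as in Lemma~\ref{hopf}. For $\Lambda>0$,
$$
\sigma'=\Lambda\sigma_\varepsilon+i\,d(t\alpha)
$$
is a non-degenerate logarithmic form on $U\times SB$. Set
$$
\pi_j=z_j/|z|,\qquad g_j=\pi_j-f_j\quad(1\le j\le m),\qquad
\widetilde Z=\{g=0,\ t\ge1/2\}.
$$
All these objects are invariant under the dilations of $U$. We have $|f|\le1$ on $\widetilde Z$,
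so $\widetilde Z$ is compact modulo dilations.

\vspace{0.1cm}

{\it Non-degeneracy}. For a unit vector $a\in\C^m$ we have
$$
P\Big(\sum a_j\,dg_j\Big)=\Lambda^{-1}P_1+P_2,
$$
where $P_1=P(\sum a_j\,d\pi_j)$ is computed with $\omega_\varepsilon$, and
$P_2=\sum|a_j|^2P(df_j)\ge0$ by (\ref{Pf}). Both are continuous functions on the product of the
unit sphere of $\C^m$ with the compact quotient of $\widetilde Z$.

Suppose that $P_2=0$ at some point. By Lemma~\ref{tower}$\,(iii)$, every index $j$ with
$a_j\neq0$ satisfies $f_j=0$. For these indices $z_j=0$ and $d\pi_j=dz_j/|z|$. Hence $P_1>0$ at
this point, by Lemma~\ref{hopf}. Thus $P_1>0$ on a neighbourhood of $\{P_2=0\}$. Outside this
neighbourhood $P_2$ has a positive lower bound and $P_1$ is bounded. So
$\Lambda^{-1}P_1+P_2>0$ everywhere if $\Lambda$ is large, and we fix such a $\Lambda$. By
Lemma~\ref{restr}, $\sigma'$ restricts to a non-degenerate logarithmic form on $\widetilde Z$.

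\vspace{0.1cm}

{\it The collar}. For $t\le1$ we have $f=0$. There $\widetilde Z$ is the product of
$[1/2,1]\times B$ with the line $\{z_1=\dots=z_m=0\}$, which we parametrize by
$z_0=e^{u+i\theta}$. On this line each $s_j$ is a non-zero multiple of $z_0$. So $C$ and $\kappa$
restrict to zero on it, and $d\log s_0=du+i\,d\theta$. Therefore
\begin{equation}\label{collar}
\sigma'=i\,\big(\Lambda\varepsilon\,du\wedge d\theta+d(t\alpha)\big)\quad\mbox{ for }\
1/2\le t\le1 .
\end{equation}

\vspace{0.1cm}

{\it The diffeomorphism type}. Writing $w=z_0/|z|$, we have $\widetilde Z=\R\times Y$, where $u$
is the coordinate on $\R$ and
$$
Y=\{(w,t,b)\in\C\times[1/2,\infty)\times B:\ |w|^2+|f(t,b)|^2=1\}.
$$
By Lemma~\ref{tower}, the function $t\mapsto|f(t,b)|^2$ goes from $0$ to $\infty$, and has
positive derivative wherever it is positive. So $|f|\le1$ exactly when $t\le T(b)$, where $T>1$
is a smooth function on $B$. The quotient
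$$
q(t,b)=\frac{T(b)-t}{(T(b)-1/2)\,(1-|f(t,b)|^2)}
$$
is smooth and positive for $t\le T(b)$. The map $(w,t,b)\mapsto(\sqrt{q}\,w,b)$ is a
diffeomorphism of $Y$ onto $D^2\times B$. Indeed, $|\sqrt q\,w|^2=(T(b)-t)/(T(b)-1/2)$
determines $t$ smoothly, and then $w$ is determined as well. The angle on $\partial D^2$ is
$\theta$.

\vspace{0.1cm}

{\it The parameters}. Pull $\eta$ back to $\widetilde Z$. It is smooth, closed and invariant
under dilations. By compactness, $\sigma'+i\delta\eta$ is non-degenerate for small $\delta>0$.
Fix such a $\delta$, and put
$$
\sigma=\delta^{-1}\sigma'+i\eta,\qquad \ell=\frac{2\pi c\,\delta}{\Lambda\varepsilon}.
$$
Let $Z$ be the quotient of $\widetilde Z$ by the dilation $z\mapsto e^{\ell}z$, and let
$\varphi=2\pi u/\ell$. The functions $s_j/|z|$ descend to a crossing system on $Z$. Since
$d\log s_j=d\log(s_j/|z|)+du$, the form $\sigma$ descends to a non-degenerate logarithmic form
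for this system. Finally, rename $t/\delta$ as $t$. Then (\ref{collar}) becomes the required
formula, with $R=1/(2\delta)$.
\end{proof}

\section{The existence theorem}

Let $B$ be a closed oriented manifold of dimension $2m-1$. Following P. Massot,
K. Niederkr\"uger and C. Wendl \cite{MNW}, we say that a closed two-form $\eta$ {\it weakly
dominates} a contact form $\alpha$ if
$$
\alpha\wedge(d\alpha)^{m-1}>0\quad\mbox{ and }\quad
\alpha\wedge(\eta+t\,d\alpha)^{m-1}>0\ \mbox{ for all }t\ge0 .
$$
For example, $d\alpha$ weakly dominates any positive contact form $\alpha$.

\begin{tw}\label{main}
Let $(X,\omega)$ be a compact symplectic manifold of dimension $2m+2\geq4$. Suppose that each
component of $\partial X$, with its boundary orientation, is a product $T^2\times B$ on which
$$
\omega|_{T^2\times B}=c\,d\varphi\wedge d\theta+\eta ,
$$
where $c>0$ and $\eta$ is a closed two-form on $B$ that weakly dominates some contact form. For
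each component choose any primitive class in $H_1(T^2;\mathbb Z)$, and attach
$S^1\times D^2\times B$ so that $\partial D^2$ represents this class.

Then the resulting closed manifold has a generalized complex structure which on $X$ is the one
induced by $\omega$. In each attached piece the type changes along a non-empty normal crossing
union of closed submanifolds of codimension two.
\end{tw}

\begin{proof}
We treat each boundary component separately. After a change of the coordinates
$(\varphi,\theta)$ by an element of $SL(2,\mathbb Z)$, the chosen class is that of the
$\theta$-circle. Let $\alpha$ be a contact form weakly dominated by $\eta$. Take $Z$, $\sigma$
and $R$ from Proposition~\ref{cap}. On $[0,R]\times T^2\times B$ consider
$$
\omega'=c\,d\varphi\wedge d\theta+\eta+d(t\alpha).
$$
Its top power is a positive multiple of
$dt\wedge d\varphi\wedge d\theta\wedge\alpha\wedge(\eta+t\,d\alpha)^{m-1}$, so it is symplectic.
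The forms $\omega'$ and $\omega$ have the same restriction to $T^2\times B=\{t=0\}$, and their
orientations match. By the neighbourhood theorem for hypersurfaces \cite{Got}, they fit together
to a symplectic form on the union of $X$ and this cylinder.

Now attach $Z$ along $\{t=R\}$. On the collar of $Z$ we have $\sigma=i\omega'$, given by the same
formula. Hence the line bundles generated by $e^{i\omega}$, by $e^{i\omega'}$ and by the pure
form of Lemma~\ref{spinor} fit together smoothly. They define a generalized complex structure.
Inserting the cylinder does not change the diffeomorphism type.

The type is non-zero exactly on the zero set $D\subset Z$ of the crossing system. If $D$ were
empty, then $\im\sigma$ would be a smooth closed form on $Z$. But its integral over a torus
$T^2\times\{b\}\subset\partial Z$ is $4\pi^2c>0$, and this torus bounds in $Z$.
\end{proof}

In particular, the structures obtained are not induced by a complex or a symplectic structure,
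and are not $B$-transforms of such structures.

In the next theorem a {\it Liouville cylinder} is a manifold $B\times[0,1]$ with the structure of
a Liouville domain, so that both of its ends are convex.

\begin{tw}\label{appl}
The following closed manifolds admit generalized complex structures.
\begin{enumerate}
\item[$(i)$] Let $X_0$ be a closed symplectic manifold containing a submanifold
$T^2\times\Sigma$ of codimension two, on which the symplectic form is
$c\,d\varphi\wedge d\theta+\omega_\Sigma$ with $c>0$ and $\omega_\Sigma$ symplectic. Suppose that
the normal bundle is pulled back from a line bundle $L$ on $\Sigma$ with
$c_1(L)=k[\omega_\Sigma]$, $k>0$. Replace a tubular neighbourhood of $T^2\times\Sigma$ by
$S^1\times D^2\times B$, where $B$ is the circle bundle of $L$.
\item[$(ii)$] Let $X_0$ be a closed symplectic manifold containing a symplectic product
$T^2\times W$ of codimension zero, where $W$ is a Liouville domain. Suppose that the contact
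manifold $B=\partial W$ is an end of a Liouville cylinder. Replace $T^2\times W$ by
$S^1\times D^2\times B$.
\item[$(iii)$] Let $E\to T^2$ be a symplectic Lefschetz fibration whose fibre has convex boundary
$B$, and which is symplectically trivial near $\partial E=T^2\times B$. Attach
$S^1\times D^2\times B$ to $E$.
\item[$(iv)$] Any closed almost complex manifold of the form $S^1\times Y$.
\end{enumerate}
\end{tw}

\begin{proof}
$(i)$~Choose a connection form $\gamma$ on $B$ with $d\gamma=-2\pi k\,\omega_\Sigma$. Then
$\alpha=-\gamma$ is a contact form. Let $r$ be half the square of the norm in $L$. By the
symplectic neighbourhood theorem, near $T^2\times\Sigma$ the symplectic form can be written as
$$
c\,d\varphi\wedge d\theta+\omega_\Sigma+d(r\gamma)=c\,d\varphi\wedge d\theta+d(t\alpha),
\qquad t=\frac1{2\pi k}-r .
$$
The function $t$ increases towards $T^2\times\Sigma$. So the complement of a small tubular
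neighbourhood satisfies the hypothesis of Theorem~\ref{main}.

\vspace{0.1cm}

$(ii)$~Multiply the Liouville form of the cylinder by a small constant, and attach a piece of the
symplectization to its end $B$. We can thus arrange that the contact form on this end is that of
$\partial W$. Now replace $T^2\times W$ by the product of $T^2$ with the cylinder. We get a
symplectic manifold diffeomorphic to $X_0\setminus(T^2\times\mathrm{int}\,W)$. Its boundary is
the product of $T^2$ with the other end of the cylinder, which is convex, and
Theorem~\ref{main} applies.

\vspace{0.1cm}

$(iii)$~The hypothesis means that $E$ has a closed two-form $\Omega$ which is non-degenerate on
the regular parts of the fibres, K\"ahler in holomorphic Morse charts at the critical points, and
equal to $d(t\alpha)$ on a product collar of $\partial E$. For large $c$ the form
$\Omega+c\,d\varphi\wedge d\theta$ is symplectic \cite{Th,Go}. It satisfies the hypothesis of
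Theorem~\ref{main}.

\vspace{0.1cm}

$(iv)$~We may assume that $\dim Y\ge3$. If $\mathcal J$ is an almost complex structure on
$S^1\times Y$, then $TY\cap\mathcal J(TY)$ is an almost contact structure on a slice $Y$. By the
theorem of M. S. Borman, Y. Eliashberg and E. Murphy \cite{BEM}, $Y$ has a contact structure.
Take a supporting open book with page $F$ and monodromy $\psi$. Let $M_\psi$ be the mapping torus
of $\psi$ on $F$, with projection $\theta$, and let $\lambda_\psi$ be as in the proof of
Lemma~\ref{tower}. Then $d\varphi\wedge d\theta+d\lambda_\psi$ is a symplectic form on
$X=S^1\times M_\psi$. Its boundary $T^2\times\partial F$ satisfies the hypothesis of
Theorem~\ref{main}. Filling in the $\theta$-circle gives $S^1\times Y$.
\end{proof}

\vspace{0.1cm}

\noindent{\bf Remarks.} {\bf 1}. Every generalized complex manifold is almost complex \cite{Gu},
so the condition in Theorem~\ref{appl}$\,(iv)$ is also necessary. For any closed manifold $M$ of
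dimension $d\ge2$, the unit cotangent bundle $S^{\ast}M$ is a contact manifold. Hence
$S^1\times S^{\ast}M$ is a compact generalized complex manifold, fibred over $M$ with fibre
$S^1\times S^{d-1}$. This may be compared with the flatness condition for the twistor spaces of
\cite{DM}.

\noindent{\bf 2}. The annulus is a Liouville cylinder. So for $W=D^2$,
Theorem~\ref{appl}$\,(ii)$ is the surgery of \cite{CG1}, here obtained without twisting. The unit
cotangent bundle of a closed hyperbolic surface $S$ is an end of a Liouville cylinder \cite{McD}.
Thus in dimension six the surgery applies along every submanifold $T^2\times S$ on which the
symplectic form restricts to $c\,d\varphi\wedge d\theta$, $c>0$. Such a submanifold is coisotropic,
and by \cite{Got} it has a neighbourhood of the required kind. Liouville cylinders exist in all
even dimensions \cite{MNW}.

\noindent{\bf 3}. Suppose that $\dim B=3$, that $B\neq S^1\times S^2$, and that $\eta$ is positive
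on the leaves of a smooth cooriented foliation of $B$. By \cite{ET}, $\eta$ weakly dominates
contact forms for both orientations of $B$. Consequently, a symplectic six-manifold containing a
hypersurface $T^2\times B$ with the form $c\,d\varphi\wedge d\theta+\eta$ can be cut along it, and
both sides can be capped.

\noindent{\bf 4}. The proof of Theorem~\ref{main} uses only a collar of $\partial X$. So $X$ may
itself be a generalized complex manifold which is symplectic near its boundary. The cap can also
be multiplied by any closed symplectic manifold $\Sigma$, which gives the theorem for boundaries
$T^2\times B\times\Sigma$. The case $B=S^1$ is then the boundary considered in \cite{Si}.

\noindent{\bf 5}. The cap is invariant under rotations in $\varphi$, although $X$ need not have
any symmetry. The construction therefore needs the product structure of the boundary, and it does
not provide caps for boundaries on which the contact manifold $B$ varies along the torus.

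\begin{thebibliography}{99}

\bibitem{Ac} B. Acu, {\it The Weinstein conjecture for iterated planar contact structures},
arXiv:1710.07724.

\bibitem{BCL} M. Bailey, G. R. Cavalcanti, J. van der Leer Dur\'an, {\it Blow-ups in generalized
complex geometry}, Trans. Amer. Math. Soc. {\bf 371} (2019), 2109--2131.

\bibitem{BEM} M. S. Borman, Y. Eliashberg, E. Murphy, {\it Existence and classification of
overtwisted contact structures in all dimensions}, Acta Math. {\bf 215} (2015), 281--361.

\bibitem{CG1} G. R. Cavalcanti, M. Gualtieri, {\it A surgery for generalized complex structures
on 4-manifolds}, J. Differential Geom. {\bf 76} (2007), 35--43.

\bibitem{CG2} G. R. Cavalcanti, M. Gualtieri, {\it Blow-up of generalized complex 4-manifolds},
J. Topol. {\bf 2} (2009), 840--864.

\bibitem{CG3} G. R. Cavalcanti, M. Gualtieri, {\it Stable generalized complex structures},
Proc. London Math. Soc. {\bf 116} (2018), 1075--1111.

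\bibitem{CK} G. R. Cavalcanti, R. L. Klaasse, {\it Fibrations and stable generalized complex
structures}, arXiv:1703.03798.

\bibitem{CKW} G. R. Cavalcanti, R. L. Klaasse, A. Witte, {\it Self-crossing stable generalized
complex structures}, arXiv:2004.07559.

\bibitem{DM} J. Davidov, O. Mushkarov, {\it Twistor spaces of generalized complex structures},
J. Geom. Phys. {\bf 56} (2006), 1623--1636.

\bibitem{ET} Y. Eliashberg, W. Thurston, {\it Confoliations}, University Lecture Series 13,
Amer. Math. Soc., 1998.

\bibitem{Gi1} E. Giroux, {\it G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{Gi2} E. Giroux, {\it Ideal Liouville domains, a cool gadget}, arXiv:1708.08855.

\bibitem{Go} R. E. Gompf, {\it Locally holomorphic maps yield symplectic structures},
Comm. Anal. Geom. {\bf 13} (2005), 511--525.

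\bibitem{Got} M. J. Gotay, {\it On coisotropic imbeddings of presymplectic manifolds},
Proc. Amer. Math. Soc. {\bf 84} (1982), 111--114.

\bibitem{GH} R. Goto, K. Hayano, {\it $C^\infty$-logarithmic transformations and generalized
complex structures}, arXiv:1305.4001.

\bibitem{Gu} M. Gualtieri, {\it Generalized complex geometry}, Ann. of Math. {\bf 174} (2011),
75--123.

\bibitem{Hit} N. Hitchin, {\it Generalized Calabi--Yau manifolds}, Q. J. Math. {\bf 54} (2003),
281--308.

\bibitem{MNW} P. Massot, K. Niederkr\"uger, C. Wendl, {\it Weak and strong fillability of higher
dimensional contact manifolds}, Invent. Math. {\bf 192} (2013), 287--373.

\bibitem{McD} D. McDuff, {\it Symplectic manifolds with contact type boundaries},
Invent. Math. {\bf 103} (1991), 651--671.

\bibitem{Mi} Y. Mitsumatsu, {\it Leafwise symplectic structures on Lawson's foliation},
J. Symplectic Geom. {\bf 16} (2018), 817--838.

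\bibitem{Pr} F. Presas, {\it Geometric decompositions of almost contact manifolds},
arXiv:1211.4696.

\bibitem{Si} L. Sillari, {\it Generalized Luttinger surgery and other cut-and-paste constructions
in generalized complex geometry}, arXiv:2208.00534.

\bibitem{Th} W. Thurston, {\it Some simple examples of symplectic manifolds},
Proc. Amer. Math. Soc. {\bf 55} (1976), 467--468.

\bibitem{To} R. Torres, {\it Constructions of generalized complex structures in dimension four},
Comm. Math. Phys. {\bf 314} (2012), 351--371.

\end{thebibliography}

\end{document}
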